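\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Prescribed scalar curvature on noncommutative tori]{Prescribed Scalar Curvature on Noncommutative Tori.\\ A Surjectivity Theorem}
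\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the prescribed scalar curvature problem on noncommutative tori of dimension $n\geq 3$, where the curvature is defined by means of the noncommutative residue. As soon as the torus is not commutative, every smooth selfadjoint element is exactly the scalar curvature of a smooth Riemannian metric. For any $\gamma<1$, the metric can be chosen arbitrarily close to the Euclidean metric in a H\"older norm of exponent $\gamma$. This fails for $\gamma=1$. Thus the classical description of the scalar curvatures of a torus, due to Kazdan--Warner, Schoen--Yau and Gromov--Lawson, is replaced by complete flexibility.
\end{abstract}

\maketitle

\section{Introduction}

On a closed Riemannian manifold of dimension $n\geq 3$, the scalar curvature is determined by the noncommutative residues of the operators $a\Delta_g^{1-n/2}$, where $a$ runs over smooth functions. This description carries over to a noncommutative torus $\T^n_\theta$. Connes' pseudodifferential calculus \cite{Co80,HLP} has a noncommutative residue \cite{FK15,FW11,LNP16}, and Ponge \cite{Po:SIGMA} proved that, up to a factor, it is the only trace on integer order operators. Riemannian metrics on $\T^n_\theta$ were introduced by Rosenberg \cite{Ro13}, and their Laplace--Beltrami operators by Ha--Ponge \cite{HP20}. With these ingredients Ponge \cite{Po:JMP} attached to every metric $g$ a scalar curvature $S_g$, which is a selfadjoint element of the smooth algebra $\cA_\theta$. This extends the modular curvature of Connes--Tretkoff \cite{CT11} and Connes--Moscovici \cite{CM14}.

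The basic global question about this invariant is to determine its range. For the ordinary torus $\T^n$ the answer is classical. By the theorems of Kazdan--Warner \cite{KW75}, Schoen--Yau \cite{SY79} and Gromov--Lawson \cite{GL80}, a smooth function is a scalar curvature if and only if it is negative somewhere or vanishes identically. There is also a local asymmetry. Scalar curvature can be lowered by $C^0$-small changes of the metric (Lohkamp \cite{Lo95}), whereas its lower bounds pass to $C^0$-limits (Gromov \cite{Gr14}).

On noncommutative tori, the curvature has been computed for many classes of metrics (see \cite{CM14,Fa15,FK15,GK18,IM18} and the survey \cite{FK20}). The global results in these works agree with the classical picture. In dimension $2$ the Gauss--Bonnet theorem holds for conformally flat metrics \cite{CT11} and for functional metrics \cite{GK18}. In dimension $4$, Fathizadeh--Khalkhali \cite{FK15} showed that the total curvature of conformally flat metrics has a fixed sign. These results give necessary conditions within special classes of metrics. They do not produce metrics with a given curvature.

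In this paper we determine the range of the scalar curvature in every dimension $n\geq 3$. If $\theta$ has a non-integer entry, rational or not, then \emph{every} selfadjoint $f\in\cA_\theta$ is equal to $S_g$ for some smooth Riemannian metric $g$ (Theorem~\ref{thm:main}). Moreover, for any $\gamma<1$ we can take $g$ as close as we wish to the Euclidean metric in a H\"older norm of exponent $\gamma$, and this range of exponents is optimal (Remark~\ref{rmk:sharp}). It follows that the scalar curvature map is onto precisely when the torus is not commutative (Corollary~\ref{cor:onto}). It also follows that, for every real number $\kappa$, the Euclidean metric is a limit of metrics of constant scalar curvature $\kappa$ (Corollary~\ref{cor:constant}). The theorem does not depend on the normalization of $S_g$, and it holds for both Riemannian densities considered in \cite{Po:JMP} (Remark~\ref{rmk:conventions}).

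The proof uses diagonal metrics that depend on two selfadjoint elements $H$ and $K$, which need not commute. We start from $K=0$ and an element $H$ with two spectral values. Such a metric consists of two almost flat sheets. We then let $K$ oscillate with small amplitude and high frequency, in directions where the linearized curvature vanishes. An oscillation inside one sheet produces negative curvature, as it does classically. The key computation is that a certain oscillation \emph{between} the sheets produces positive curvature on both of them (Lemma~\ref{lem:coeff}). Balancing these effects gives an almost scalar-flat metric.

To get exact solutions we construct a right inverse for the linearized curvature at this metric. High frequencies are handled by varying $H$, since the equation is elliptic in $H$. Low frequencies are handled by modulating the amplitude of $K$. Here noncommutativity creates an operator of the form $q+q'T$, with $T$ an inner automorphism, which need not be invertible. We get around this by using two oscillations and a B\'ezout identity.

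Two ideas are borrowed from the commutative theory. The use of quadratic terms of fast oscillations goes back to Nash \cite{Na54}. The study of scalar curvature through its first and second variations is due to Fischer--Marsden \cite{FM75} and Kazdan--Warner \cite{KW75}. Our formulas for the curvature are of the same kind as those in \cite{GK18,IM18}.

Sections~\ref{sec:tori} and~\ref{sec:curv} contain the background on noncommutative tori and their scalar curvature. In Section~\ref{sec:taylor} we expand the curvature around a two-sheeted metric. The approximate solution and the right inverse are built in Section~\ref{sec:approx}, and the main results are proved in Section~\ref{sec:main}. The proof of Lemma~\ref{lem:coeff} is given in Section~\ref{sec:coeff}.

Two questions are not treated here. One is the analogue of the theorem for general metrics in dimension $2$. The other is whether the Euclidean metric can be replaced by an arbitrary metric in the approximation statement.

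\section{Noncommutative tori}\label{sec:tori}

This section fixes notation and collects two elementary facts. We refer to \cite{HLP,Ri81} for background.

Let $n\geq 3$ and let $\theta$ be a real antisymmetric $n\times n$ matrix. The $C^*$-algebra $A_\theta$ is the universal $C^*$-algebra generated by unitaries $U_1,\dots,U_n$ with $U_kU_j=e^{2i\pi\theta_{jk}}U_jU_k$. It is commutative if and only if $\theta\in M_n(\Z)$. For $m\in\Z^n$ put $U^m=U_1^{m_1}\cdots U_n^{m_n}$. The smooth algebra $\cA_\theta$ consists of the series $x=\sum x_mU^m$ with rapidly decreasing coefficients. It is stable under holomorphic functional calculus. The trace $\tau$, the derivations $\delta_j$ and the automorphisms $\alpha_s$, $s\in\R^n$, are given by
\[
\tau(x)=x_0,\qquad \delta_j(U^m)=m_jU^m,\qquad \alpha_s(U^m)=e^{is\cdot m}U^m .
\]
We have $U^mxU^{-m}=\alpha_{2\pi\theta m}(x)$, where $U^{-m}$ is understood as $(U^m)^{-1}$.

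Given an integer $N\geq1$ and $r\geq 0$, we set
\[
\|x\|_r=\sum_{m}\Big(1+\frac{|m|}{N}\Big)^r|x_m|,\qquad |x|_r=\sum_m(1+|m|)^r|x_m|,\qquad D_j=N^{-1}\delta_j .
\]
These norms are submultiplicative and invariant under the involution, and they dominate the $C^*$-norm. They define the same Banach $*$-algebra $W^r$, and $\cA_\theta=\bigcap_r W^r$. The subscript ``sa'' will denote selfadjoint elements. For $0<\gamma\leq1$ the norm $|x|_\gamma$ is of H\"older type, as $\|\alpha_s(x)-x\|\leq 2|s|^\gamma|x|_\gamma$. We shall use the inequalities
\begin{equation}\label{eq:norms}
\|x\|_r\leq|x|_r,\qquad \|D_jx\|_r\leq\|x\|_{r+1},\qquad \|D_jx\|_r\leq N^{-1}|x|_{r+1},\qquad |x|_\gamma\leq N^\gamma\|x\|_2 .
\end{equation}
For a function $F$ on $\R^n$ we put $F(D)x=\sum F(m/N)x_mU^m$.

\begin{Lemma}\label{lem:proj}
Assume that $\theta\notin M_n(\Z)$. Then there are projections $E_1,E_2\in\cA_\theta$ with $E_1+E_2=1$, and elements $v_1,\dots,v_J\in E_1\cA_\theta E_2$, such that
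\[
\sum_j v_jv_j^*\geq E_1,\qquad \sum_j v_j^*v_j\geq E_2 .
\]
\end{Lemma}

\begin{proof}
Choose $k,l$ with $\theta_{kl}\notin\Z$. The rotation algebra generated by $U_k$ and $U_l$ contains a smooth projection $E_1\neq0,1$ \cite{Co80,Ri81}. Put $E_2=1-E_1$. If $\theta_{kl}$ is irrational, the rotation algebra is simple. Otherwise it is the section algebra of a bundle of matrix algebras over $\T^2$, and $E_1$, $E_2$ have constant non-zero ranks. In both cases neither projection lies in a proper closed ideal. Hence there are finite families $(a_i)$, $(b_i)$ such that $\sum a_iE_2a_i^*\geq 2$ and $\sum b_iE_1b_i^*\geq2$. After replacing $2$ by $1$, we may assume that these elements are smooth. We take for the $v_j$ the elements $E_1a_iE_2$ and $E_1b_i^*E_2$.
\end{proof}

By Dirichlet's theorem there is an infinite sequence of integers $N$ along which $N\theta\to0$ modulo $M_n(\Z)$. \emph{All limits $N\to\infty$ are taken along this sequence.} Set
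\[
Y=U_1^NU_2^N,\quad Z=U_3^N,\qquad \omega^+=(1,1,0,\dots,0),\quad \omega^-=(0,0,1,0,\dots,0).
\]
Then $D_jY=\omega_j^+Y$ and $D_jZ=\omega_j^-Z$. By dominated convergence, for each fixed $x\in\cA_\theta$ and $l\in\Z$,
\begin{equation}\label{eq:central}
\|Y^lxY^{-l}-x\|_0\longrightarrow0,\qquad \|Z^lxZ^{-l}-x\|_0\longrightarrow0 .
\end{equation}

\section{Riemannian metrics and scalar curvature}\label{sec:curv}

We now recall the definition of the scalar curvature and derive the two formulas for it that will be used later.

Following \cite{HP20,Ro13}, a \emph{Riemannian metric} is a positive invertible matrix $g=(g_{ij})\in M_n(\cA_\theta)$ such that the entries of $g$ and of $g^{-1}=(g^{ij})$ are selfadjoint. Its density is $\nu=\exp\big(\frac12\sum_i(\log g)_{ii}\big)$. The Laplace--Beltrami operator of \cite{HP20} is unitarily equivalent to the operator
\begin{equation}\label{eq:P}
P_g=\sum_{i,j}\nu^{-\frac12}\,\delta_i\,\nu^{\frac12}g^{ij}\nu^{\frac12}\,\delta_j\,\nu^{-\frac12}
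\end{equation}
on the GNS space of $\tau$. Elements of $\cA_\theta$ act here by left multiplication. The operator $P_g$ is non-negative and elliptic, with principal symbol $p(\xi)=\sum g^{ij}\xi_i\xi_j$.

We use the following result of Lee--Ponge \cite{LP20} (see also \cite{Po:JMP}). The powers $P_g^z$, taken to be zero on the kernel, are classical pseudodifferential operators. Their homogeneous symbols are
\[
\frac{i}{2\pi}\oint\lambda^z\sigma_{-2-j}(\xi,\lambda)\,d\lambda,\qquad j\geq0 .
\]
Here $\sigma_{-2-j}$ are the homogeneous symbols of the resolvent $(P_g-\lambda)^{-1}$, and the contour winds around the spectrum of $p(\xi)$ in the right half-plane. The noncommutative residue of an integer order operator is $\Res(T)=\int_{\bS^{n-1}}\tau[\rho_{-n}(\xi)]\,d\xi$, where $\rho_{-n}$ is the symbol of degree $-n$ of $T$ (see \cite{Po:SIGMA}).

\begin{Definition}[cf.\ \cite{Po:JMP}]
The \emph{scalar curvature} of $g$ is the unique $S_g\in\cA_\theta$ such that
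\[
\Res\big(aP_g^{1-\frac n2}\big)=c_n\,\tau\big(a\,\nu^{\frac12}S_g\nu^{\frac12}\big)\quad\text{for all }a\in\cA_\theta,\qquad c_n=\frac{\pi^{n/2}}{3\,\Gamma(\frac n2-1)} .
\]
\end{Definition}

Since $\Res$ is a trace and $\Res(T^*)=\overline{\Res(T)}$, the element $S_g$ is selfadjoint. For $\theta\in M_n(\Z)$ it is the usual scalar curvature, with the sign that is positive on spheres (see \cite{Gi95}).

Let $\hbar$ be a formal variable. Replacing each $\delta_j$ in \eqref{eq:P} by $\xi_j+\hbar\delta_j$ gives an operator
\[
P(\xi,\hbar)=p(\xi)+\hbar P_1(\xi)+\hbar^2P_g ,
\]
where $P_1(\xi)$ is linear in $\xi$. The resolvent and the exponential of $P(\xi,\hbar)$ are understood as formal power series in $\hbar$. We write $[\hbar^2]$ for the coefficient of $\hbar^2$.

\begin{Proposition}\label{prop:formula}
Put $R=(p(\xi)-\lambda)^{-1}$. Then $\sigma_{-4}=(RP_1RP_1R-RP_gR)(1)$, and
\begin{align}
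\nu^{\frac12}S_g\nu^{\frac12}&=\frac1{c_n}\int_{\bS^{n-1}}\frac{i}{2\pi}\oint\lambda^{1-\frac n2}\sigma_{-4}(\xi,\lambda)\,d\lambda\,d\xi\label{eq:res}\\
&=6\pi^{-\frac n2}\int_{\R^n}[\hbar^2]\,e^{-P(\xi,\hbar)}(1)\,d\xi .\label{eq:heat}
\end{align}
\end{Proposition}

\begin{proof}
By the Leibniz rule, composing $P_g$ with an operator of symbol $\rho(\xi)$ gives the operator of symbol $P(\xi,1)\rho(\xi)$. Sorting by homogeneity, we get $(P(\xi,\hbar)-\lambda)\sum_j\hbar^j\sigma_{-2-j}=1$. This gives $\sigma_{-4}$, and \eqref{eq:res} follows from the result of Lee--Ponge.

The integrand of \eqref{eq:heat} is $\frac{i}{2\pi}\oint e^{-\lambda}\sigma_{-4}(\xi,\lambda)\,d\lambda$. We pass to polar coordinates and use the identities
\[
\sigma_{-4}(r\xi,r^2\lambda)=r^{-4}\sigma_{-4}(\xi,\lambda),\qquad \int_0^\infty r^{n-3}e^{-r^2\lambda}\,dr=\tfrac12\Gamma\big(\tfrac n2-1\big)\lambda^{1-\frac n2}.
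\]
This turns \eqref{eq:heat} into \eqref{eq:res}.
\end{proof}

\section{Expansion of the scalar curvature}\label{sec:taylor}

In this section we introduce the metrics to be used and expand their curvature to second order. From here on we assume that $\theta\notin M_n(\Z)$, and we fix $E_a$ and $v_j$ as in Lemma~\ref{lem:proj}.

\subsection{A universal power series}
To a pair $x=(x_1,x_2)=(H,K)$ of selfadjoint elements of $\cA_\theta$ we attach the diagonal matrix $g(x)$ defined by
\begin{equation}\label{eq:metric}
g(x)^{-1}=\diag\big(e^{H+K},\,e^{H-K},\,e^{2H},\,1,\dots,1\big).
\end{equation}
This is a Riemannian metric, whether or not $H$ and $K$ commute. Its density is $\nu=e^{-2H}$. The norm of a pair is the sum of the norms of its entries.

\begin{Lemma}\label{lem:series}
There are homogeneous quadratic polynomials $s_\iota(\omega^1,\dots,\omega^d)$ on $(\R^n)^d$, indexed by $d\geq1$ and $\iota\in\{1,2\}^d$, and a constant $C_0$, all depending only on $n$, with the following properties.
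\begin{enumerate}
\item[(i)] For each $d$, the sum of the absolute values of the coefficients of all the $s_\iota$ is at most $C_0^d$.
\item[(ii)] If $\|x\|_0$ is small enough, then
\begin{equation}\label{eq:series}
S_{g(x)}=\sum_{d\geq1}\sum_{\iota}s_\iota\big(\delta^{(1)},\dots,\delta^{(d)}\big)\,x_{\iota_1}\cdots x_{\iota_d},
\end{equation}
where $\delta^{(l)}$ acts on the $l$-th factor only.
\end{enumerate}
\end{Lemma}

\begin{proof}
In \eqref{eq:res} we may use the contour $|\lambda-1|=\frac12$. The elements $g^{ii}$ and $\nu^{\pm1/2}$ are exponential series in $H,K$, and $R$ is a Neumann series in $p(\xi)-1$. Thus all of them are noncommutative power series in $H,K$ whose coefficients of degree $d$ have $\ell^1$-norm $O(C^d)$, uniformly in $(\xi,\lambda)$. This class of series is closed under products. By Proposition~\ref{prop:formula}, $\nu^{-1/2}\sigma_{-4}\nu^{-1/2}$ is a finite sum of products of such series, with exactly two derivations inserted in each product. The Leibniz rule multiplies the bounds by at most $d^2$. It remains to integrate over $(\xi,\lambda)$.
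\end{proof}

Let $\Phi(x)$ be the right-hand side of \eqref{eq:series} with $\delta$ replaced by $D$, so that $\Phi(x)=N^{-2}S_{g(x)}$. By \eqref{eq:norms}, its term of degree $d$ is a $d$-linear map into $W^0$ of norm at most $C_0^d$ with respect to $\|\cdot\|_2$. Hence there is $r_0>0$, independent of $N$, such that $\Phi$ is a holomorphic map
\[
\Phi\colon\{x\in W^2\times W^2;\ \|x\|_2<2r_0\}\longrightarrow W^0 ,
\]
and each of its derivatives is bounded on the ball $\|x\|_2\leq r_0$, uniformly in $N$. We take $r_0$ so small that Lemma~\ref{lem:series}(ii) applies in this ball. We have $\Phi(\alpha_sx)=\alpha_s\Phi(x)$. As $S_g$ is selfadjoint and $\cA_\theta$ is dense in $W^2$, we also have $\Phi(x^*)=\Phi(x)^*$.

The linearization of the classical scalar curvature at the Euclidean metric is $\dot g\mapsto\sum_{i,j}(\partial_i\partial_j\dot g_{ij}-\partial_i^2\dot g_{jj})$. Since the $s_\iota$ do not depend on $\theta$, it follows that $\Phi'(0)(h,0)=\ell_0(D)h$, where
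\begin{equation}\label{eq:l0}
\ell_0(\omega)=-\Big(3\omega_1^2+3\omega_2^2+2\omega_3^2+4\sum_{j>3}\omega_j^2\Big).
\end{equation}
The operator $\ell_0(D)-1\colon W^2\to W^0$ has an inverse of norm at most $2$. After shrinking $r_0$, still independently of $N$, we may therefore assume that
\begin{equation}\label{eq:elliptic}
\partial_H\Phi(x)-1\colon W^2\to W^0\ \text{ is invertible whenever }\|x\|_2\leq r_0 .
\end{equation}

\subsection{Two-sheeted metrics}
Let $t>0$ be so small that $t|E_2|_2\leq r_0/2$. Put $t_1=0$, $t_2=t$, and
\[
H_0=t_1E_1+t_2E_2,\qquad x_0=(H_0,0).
\]
The indices $a,b,c$ will always range over $\{1,2\}$.

We substitute $x=(H_0+h,k)$ into the series for $\Phi$ and discard all terms in which a derivation falls on $H_0$. As $H_0^j=\sum t_a^jE_a$, the remaining terms that are linear in $(h,k)$ add up to
\[
L(h,k)=\sum_{a,c}E_a\big(\ell_{ac}(D)h+\ell'_{ac}(D)k\big)E_c .
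\]
The remaining terms that are quadratic in $k$ and do not contain $h$ add up to $Q(k,k)$, where
\[
Q(k,k')=\sum_{a,b,c}q_{abc}\big(D^{(1)},D^{(2)}\big)\,E_a\,k\,E_b\,k'\,E_c .
\]
Here $D^{(1)}$ acts on $k$ only and $D^{(2)}$ acts on $k'$ only. The symbols $\ell_{ac}(\omega)$, $\ell'_{ac}(\omega)$ and $q_{abc}(\omega,\omega')$ are homogeneous quadratic polynomials. Their coefficients are convergent power series in $(t_a,t_c)$ or $(t_a,t_b,t_c)$ that depend only on $n$.

By \eqref{eq:norms}, each derivation that falls on $H_0$ contributes a factor $O(N^{-1})$. Thus, with a constant $C$ independent of $N$,
\begin{equation}\label{eq:taylor}
\begin{gathered}
\|\Phi(x_0)\|_0\leq CN^{-2},\qquad \|\Phi'(x_0)(h,k)-L(h,k)\|_0\leq CN^{-1}\|(h,k)\|_2,\\
\big\|\Phi''(x_0)[(0,k),(0,k')]-Q(k,k')-Q(k',k)\big\|_0\leq CN^{-1}\|k\|_2\|k'\|_2 .
\end{gathered}
\end{equation}

We shall need only the following values of the polynomials $q_{abc}$:
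\[
q^+_{abc}=q_{abc}(\omega^+,-\omega^+),\qquad q^-_{abc}=-q_{abc}(\omega^-,-\omega^-).
\]

\begin{Lemma}\label{lem:coeff}
For all sufficiently small $t>0$ the following holds.
\begin{enumerate}
\item[(i)] $\overline{\ell_{ac}}=\ell_{ca}$, $\overline{\ell'_{ac}}=\ell'_{ca}$, and $|\ell_{ac}(\omega)|\geq|\omega|^2$ for all $\omega\in\R^n$.
\item[(ii)] $\ell'_{ac}(\omega^+)=\ell'_{ac}(\omega^-)=0$.
\item[(iii)] $q^-_{abc}>0$ for all $a,b,c$.
\item[(iv)] $q^+_{121}>0$ and $q^+_{212}>0$.
\end{enumerate}
\end{Lemma}

This lemma is proved in Section~\ref{sec:coeff}.

\begin{Remark}
On an ordinary torus, an oscillation of $K$ in the direction $\omega^+$ is an infinitesimal diffeomorphism. Accordingly, $q^+_{aaa}=0$. Part (iv) requires two different sheets, and so it has no commutative counterpart.
\end{Remark}

\section{Approximate solutions and right inverses}\label{sec:approx}

In this section we construct an almost scalar-flat metric at which $\Phi'$ has an approximate right inverse. We fix $t$ as in Lemma~\ref{lem:coeff}. Given $0<\eta<\frac14$, let $\Pi$ be the projection onto the Fourier modes $|m|\leq\eta N$. It commutes with the involution and has norm one on each $W^r$.

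Constants denoted by $C$ are independent of $N$ and $\eta$, and constants denoted by $C_\eta$ are independent of $N$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to the limit $N\to\infty$ with $\eta$ fixed. Unless otherwise stated, they are measured in the norm $\|\cdot\|_0$.

\subsection{High frequencies}
Define
\[
\cG y=\sum_{a,c}E_a\big[\ell_{ac}(D)^{-1}(1-\Pi)y\big]E_c,\qquad
\cM k=-\sum_{a,c}E_a\big[(\ell'_{ac}/\ell_{ac})(D)k\big]E_c ,
\]
where the bounded function $\ell'_{ac}/\ell_{ac}$ is given the value $0$ at the origin.

\begin{Lemma}\label{lem:high}
The maps $\cG$ and $\cM$ preserve selfadjointness, and
\begin{align*}
\|\cG y\|_2&\leq C_\eta\|y\|_0, & \|\Phi'(x_0)(\cG y,0)-(1-\Pi)y\|_0&\leq C_\eta N^{-1}\|y\|_0,\\
\|\cM k\|_2&\leq C\|k\|_2, & \|\Phi'(x_0)(\cM k,k)\|_0&\leq CN^{-1}\|k\|_2 .
\end{align*}
\end{Lemma}

\begin{proof}
The first assertion and the two estimates on the left follow from Lemma~\ref{lem:coeff}(i). By the Leibniz rule and \eqref{eq:norms}, for all $z\in W^2$ we have
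\[
\big\|L(E_azE_c,0)-E_a\big(\ell_{ac}(D)z\big)E_c\big\|_0\leq CN^{-1}\|z\|_2 .
\]
Together with \eqref{eq:taylor} this gives the two estimates on the right.
\end{proof}

\subsection{Waves}
Let $T$ be the automorphism $z\mapsto Z^{-1}zZ$. It is an isometry of each $W^r$, and it commutes with $D$ and $\Pi$.

A \emph{wave} is a product of finitely many fixed elements of $\cA_\theta$ and fixed powers of $Y$ and $Z$. Its \emph{frequency} is $j\omega^++l\omega^-$, where $j$ and $l$ are the total exponents of $Y$ and $Z$. A \emph{modulated wave} is a product of the same kind with one additional factor $p(T)\Pi y$, where $p$ is a fixed polynomial and $y\in W^0$. Waves are bounded in $W^2$, and modulated waves are bounded in $W^2$ by $C\|y\|_0$. A wave $z$ of frequency $\omega$ has the following two properties.

\begin{enumerate}
\item[(W1)] If $F$ is a polynomial of degree at most $2$, then $F(D)z=F(\omega)z+O(N^{-1})$. For a modulated wave the error is at most $(C\eta+o(1))\|y\|_0$.
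\item[(W2)] Up to an error $o(1)$ in $W^2$, the Fourier coefficients of $z$ are supported in the set $|m/N-\omega|\leq2\eta$. In particular, $\Pi z=o(1)$ if $\omega\neq0$. For a modulated wave the errors are $o(1)\|y\|_0$.
\end{enumerate}

Property (W1) follows from the Leibniz rule, \eqref{eq:norms} and the bound $\|D_j\Pi y\|_1\leq2\eta\|y\|_0$. To get (W2), truncate each fixed factor to the modes $|m|\leq\sqrt N$, and note that $|\omega|\geq1$ if $\omega\neq0$.

Let $z$ and $z'$ be waves of frequencies $\omega$ and $\omega'$, at most one of which is modulated. By (W1) we have
\begin{equation}\label{eq:Qwave}
Q(z,z')=\sum_{a,b,c}q_{abc}(\omega,\omega')\,E_azE_bz'E_c ,
\end{equation}
up to an error of the size given in (W1). By (W2), applying $\Pi$ removes the right-hand side, up to the error given in (W2), unless $\omega'=-\omega$.

Next, set
\[
\Theta_1=q^+_{121}\sum_jv_jv_j^*,\qquad \Theta_2=q^+_{212}\sum_jv_j^*v_j .
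\]
By Lemmas~\ref{lem:proj} and~\ref{lem:coeff}(iv), $\Theta_a$ is positive and invertible in $E_a\cA_\theta E_a$. We fix $\Lambda>0$ so large that the same is true of $\Lambda^2\Theta_a-10q^-_{aaa}E_a$ for $a=1,2$. Taking square roots, we obtain selfadjoint elements $\psi_a\in E_a\cA_\theta E_a$ such that
\begin{equation}\label{eq:balance}
\Lambda^2\Theta_a=q^-_{aaa}\big(10E_a+18\psi_a^2\big).
\end{equation}
With $\psi=\psi_1+\psi_2$, we define the selfadjoint element
\[
w=\Lambda\sum_{j=1}^J\frac1j\big(v_jY^j+Y^{-j}v_j^*\big)+\sum_{l=1}^2\big(Z^l+Z^{-l}\big)+\psi Z^3+Z^{-3}\psi .
\]
It is a sum of waves with pairwise distinct frequencies. We write $\hat w=(0,w)$.

\begin{Lemma}\label{lem:wave}
We have $\Phi'(x_0)\hat w=O(N^{-1})$ and $\Pi\,\Phi''(x_0)[\hat w,\hat w]=o(1)$.
\end{Lemma}

\begin{proof}
Every frequency in $w$ is a multiple of $\omega^+$ or of $\omega^-$. The first estimate thus follows from \eqref{eq:taylor}, (W1) and Lemma~\ref{lem:coeff}(ii).

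For the second estimate it suffices to consider $\Pi Q(w,w)$, to which only pairs of opposite frequencies contribute. We evaluate these pairs with \eqref{eq:Qwave} and \eqref{eq:central}, working modulo $o(1)$. Since $v_j\in E_1\cA_\theta E_2$, the two pairs of frequencies $\pm j\omega^+$ give
\[
\Lambda^2\big(q^+_{121}v_jv_j^*+q^+_{212}v_j^*v_j\big).
\]
For $l=1,2$, the two pairs of frequencies $\pm l\omega^-$ give $-2l^2\sum_aq^-_{aaa}E_a$. The two pairs of frequencies $\pm3\omega^-$ give $-18\sum_aq^-_{aaa}\psi_a^2$. The total is zero by \eqref{eq:balance}.
\end{proof}

\subsection{Low frequencies}
The low frequencies are reached by modulating the waves $Z$ and $Z^2$ that occur in $w$.

\begin{Lemma}\label{lem:low}
There is a real-linear map $y\mapsto k_y$ from $W^0_\sa$ to $(\cA_\theta)_\sa$ with $\|k_y\|_2\leq C\|y\|_0$, such that the element $\Gamma y=\Phi''(x_0)[\hat w,(\cM k_y,k_y)]$ satisfies
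\[
\|\Pi(\Gamma y-y)\|_0\leq(C\eta+o(1))\|y\|_0 .
\]
\end{Lemma}

\begin{proof}
Fix $a$ and $c$, and consider the polynomials $q^-_{acc}+q^-_{aac}X^l$ for $l=1,2$. A common root would satisfy $X=X^2$. By Lemma~\ref{lem:coeff}(iii), neither $0$ nor $1$ is a root. The two polynomials are therefore coprime, and there are polynomials $p^1_{ac}$, $p^2_{ac}$ such that
\begin{equation}\label{eq:bezout}
-\sum_{l=1}^2l^2\big(q^-_{acc}+q^-_{aac}X^l\big)\,p^l_{ac}(X)=\tfrac12 .
\end{equation}
We define
\[
\phi_l=\sum_{a,c}E_a\big[p^l_{ac}(T)\Pi y\big]E_c,\qquad u=\phi_1Z+\phi_2Z^2,\qquad k_y=u+u^* .
\]
As $\Pi y$ is a trigonometric polynomial, $k_y$ is smooth. Moreover, $k_y$ is a sum of modulated waves of frequencies $\pm\omega^-$ and $\pm2\omega^-$, so $\|k_y\|_2\leq C\|y\|_0$.

In the rest of the proof, $\approx$ means equality up to an error at most $(C\eta+o(1))\|y\|_0$. The function $\ell'_{ac}/\ell_{ac}$ is bounded, is smooth away from the origin, and vanishes at the four frequencies above. Hence (W2) gives $\|\cM k_y\|_2\leq(C\eta+o(1))\|y\|_0$. It follows that
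\[
\Gamma y\approx B+B^*,\qquad\text{where } B=\Phi''(x_0)[\hat w,(0,u)] .
\]
By \eqref{eq:taylor} and \eqref{eq:Qwave}, only the pairs formed by $\phi_lZ^l$ and $Z^{-l}$ contribute to $\Pi B$. Thus
\[
\Pi B\approx-\Pi\sum_{l=1}^2l^2\sum_{a,b,c}q^-_{abc}\big(E_a\phi_lZ^lE_bZ^{-l}E_c+E_aZ^{-l}E_b\phi_lZ^lE_c\big).
\]
By \eqref{eq:central}, the first product in the parentheses is negligible unless $b=c$, and the second is negligible unless $b=a$. Since $T^l(E_a)=E_a+o(1)$, we get
\[
\Pi B\approx-\Pi\sum_{a,c}E_a\Big[\sum_{l=1}^2l^2\big(q^-_{acc}+q^-_{aac}T^l\big)p^l_{ac}(T)\Pi y\Big]E_c=\tfrac12\Pi y ,
\]
where the last equality is \eqref{eq:bezout}. As $y$ is selfadjoint, we conclude that $\Pi\Gamma y\approx\Pi y$.
\end{proof}

\subsection{The approximate solution}
We now fix $\eta$ so small that $C\eta\leq\frac18$ in Lemma~\ref{lem:low}. Given $0<\beta<1$, we put $\ve=N^{-\beta}$. Then $\ve\to0$ and $N^{-1}=o(\ve)$.

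\begin{Proposition}\label{prop:approx}
For large $N$ there are a pair $\bar x\in W^2_\sa\times W^2_\sa$ and a real-linear map $\cR\colon W^0_\sa\to W^2_\sa\times W^2_\sa$ with the following properties.
\begin{enumerate}
\item[(i)] $\|\bar x-x_0\|_2=O(\ve)$ and $\|\Phi(\bar x)\|_0=o(\ve^2)$.
\item[(ii)] $\|\cR\|=O(\ve^{-1})$ and $\|\Phi'(\bar x)\cR-1\|\leq\frac14$.
\item[(iii)] The second components of $\bar x$ and of every $\cR y$ belong to $\cA_\theta$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $\sigma=\frac12\Phi''(x_0)[\hat w,\hat w]$. This element is selfadjoint and bounded in $W^0$. Define
\[
\bar x=x_0+\ve\hat w-\ve^2(\cG\sigma,0),\qquad
\cR y=\ve^{-1}(\cM k_y,k_y)+\big(\cG(y-\Gamma y),0\big).
\]
Property (iii) is clear. The bounds on $\bar x-x_0$ and on $\cR$ follow from Lemmas~\ref{lem:high} and~\ref{lem:low}.

By Taylor's formula, \eqref{eq:taylor} and Lemmas~\ref{lem:high} and~\ref{lem:wave}, we have
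\begin{align*}
\Phi(\bar x)&=\Phi(x_0)+\ve\Phi'(x_0)\hat w+\ve^2\big(\sigma-\Phi'(x_0)(\cG\sigma,0)\big)+O(\ve^3)\\
&=O(N^{-2})+O(\ve N^{-1})+\ve^2\big(\Pi\sigma+O(N^{-1})\big)+O(\ve^3)=o(\ve^2).
\end{align*}

Similarly, $\Phi'(\bar x)=\Phi'(x_0)+\ve\Phi''(x_0)[\hat w,\cdot\,]+O(\ve^2)$ in operator norm. Let $\|y\|_0\leq1$. By Lemma~\ref{lem:high} and the definition of $\Gamma$, we get
\begin{gather*}
\Phi'(\bar x)\big(\ve^{-1}(\cM k_y,k_y)\big)=\Gamma y+O(\ve^{-1}N^{-1})+O(\ve),\\
\Phi'(\bar x)\big(\cG(y-\Gamma y),0\big)=(1-\Pi)(y-\Gamma y)+O(N^{-1})+O(\ve).
\end{gather*}
Adding these equations gives $\Phi'(\bar x)\cR y=y+\Pi(\Gamma y-y)+o(1)$, uniformly in $y$. Lemma~\ref{lem:low} and the choice of $\eta$ then give (ii).
\end{proof}

\section{Existence theorems}\label{sec:main}

This section contains the main theorem and its consequences. We first record a regularity result.

\begin{Lemma}\label{lem:reg}
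Let $x=(H,K)\in W^2\times W^2$ satisfy $\|x\|_2\leq r_0$. If $K$ and $\Phi(x)$ belong to $\cA_\theta$, then so does $H$.
\end{Lemma}

\begin{proof}
Suppose that $H\in W^r$ for some integer $r\geq2$. Then $s\mapsto\alpha_s(H)$ is a $C^r$ map from $\R^n$ to $W^0$. Therefore
\[
F(h,s)=\Phi\big(h,\alpha_s(K)\big)-h-\alpha_s\big(\Phi(x)-H\big)
\]
is a $C^r$ map from a neighborhood of $(H,0)$ in $W^2\times\R^n$ to $W^0$. By \eqref{eq:elliptic}, $\partial_hF(H,0)$ is invertible. As $\Phi$ commutes with $\alpha_s$, we have $F(\alpha_s(H),s)=0$. Moreover, $s\mapsto\alpha_s(H)$ is continuous with values in $W^2$. By the implicit function theorem, this map is $C^r$ with values in $W^2$ near $s=0$. Its derivatives at $0$ show that $H\in W^{r+2}$. The lemma follows by induction.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $n\geq3$ and $\theta\notin M_n(\Z)$. Let $f\in\cA_\theta$ be selfadjoint, and let $0<\gamma<1$ and $\epsilon_0>0$. Then there is a diagonal Riemannian metric $g$ on $\T^n_\theta$ such that
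\[
S_g=f\qquad\text{and}\qquad |g_{ii}-1|_\gamma<\epsilon_0\quad\text{for } i=1,\dots,n .
\]
\end{Theorem}

\begin{proof}
The norm $|\cdot|_\gamma$ is submultiplicative. Hence there is $\epsilon_1>0$ such that $g(x)$ satisfies the required inequalities whenever $|x|_\gamma<\epsilon_1$. We choose $t>0$ as in Section~\ref{sec:taylor}, and so small that $|x_0|_\gamma<\epsilon_1/2$. We choose $\beta\in(\gamma,1)$, and we take $\bar x$ and $\cR$ from Proposition~\ref{prop:approx}.

Let $0<c\leq1$, and let $\mathscr{B}$ be the ball $\|y\|_0\leq c\ve^2$ in $W^0_\sa$. For $y\in\mathscr{B}$ we have
\begin{equation}\label{eq:close}
\|\bar x+\cR y-x_0\|_2=O(\ve).
\end{equation}
Thus $\|\bar x+\cR y\|_2\leq r_0$ for large $N$, and we can define
\[
\Psi\colon\mathscr{B}\to W^0_\sa,\qquad \Psi(y)=y-\Phi(\bar x+\cR y)+N^{-2}f .
\]
Since $\Phi''$ is uniformly bounded, Proposition~\ref{prop:approx}(ii) gives
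\[
\|\Psi'(y)\|\leq\tfrac14+C\|\cR\|^2\|y\|_0\leq\tfrac14+C'c ,
\]
with $C'$ independent of $N$ and $c$. We fix $c$ so that $C'c\leq\frac14$. By Proposition~\ref{prop:approx}(i) and the relation $N^{-2}=o(\ve^2)$, we have $\Psi(0)=o(\ve^2)$. For large $N$, the map $\Psi$ is therefore a contraction of $\mathscr{B}$ into itself.

Let $y$ be its fixed point, and put $x=\bar x+\cR y$. Then $x$ is selfadjoint and $\Phi(x)=N^{-2}f$. By Proposition~\ref{prop:approx}(iii) and Lemma~\ref{lem:reg}, both components of $x$ are smooth. Hence $g=g(x)$ is a Riemannian metric, and $S_g=N^2\Phi(x)=f$. Finally, \eqref{eq:norms} and \eqref{eq:close} give $|x-x_0|_\gamma=O(N^{\gamma-\beta})$. So $|x|_\gamma<\epsilon_1$ for large $N$.
\end{proof}

On the ordinary torus, the constant function $1$ is not a scalar curvature \cite{GL80,SY79}. The theorem thus yields the following characterization.

\begin{Corollary}\label{cor:onto}
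Let $n\geq3$. The map $g\mapsto S_g$ from Riemannian metrics on $\T^n_\theta$ to selfadjoint elements of $\cA_\theta$ is onto if and only if $\cA_\theta$ is not commutative.
\end{Corollary}

Taking $f$ to be a constant gives the next result. For $\kappa>0$, it shows that Gromov's theorem on $C^0$-limits \cite{Gr14} fails on these spaces.

\begin{Corollary}\label{cor:constant}
Let $n\geq3$ and $\theta\notin M_n(\Z)$. For every $\kappa\in\R$ there are Riemannian metrics $g_j$ with $S_{g_j}=\kappa$ that converge to the Euclidean metric in all the norms $|\cdot|_\gamma$ with $\gamma<1$.
\end{Corollary}

\begin{Remark}\label{rmk:sharp}
Theorem~\ref{thm:main} is false for $\gamma=1$ whenever $\tau(f)\neq0$, even if non-diagonal metrics are allowed. Indeed, Lemma~\ref{lem:series} holds with the same proof for all metrics near the Euclidean one, if the entries of $\log g$ are used as variables. Since $\tau\circ\delta_j=0$, an integration by parts in each term of the series leaves at most one derivation on each factor. This gives $|\tau(S_g)|\leq C\sum_{i,j}|g_{ij}-\delta_{ij}|_1^2$ when the right-hand side is small.
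\end{Remark}

\begin{Remark}\label{rmk:conventions}
Conventions for the scalar curvature differ by a non-zero real factor, which does not affect Theorem~\ref{thm:main}. Some authors work with the density $\nu^{1/2}S_g\nu^{1/2}$ instead of $S_g$. The proof applies to this density as well. The only change in Section~\ref{sec:coeff} is that the positive factor $e^{t_a+t_c}$ disappears from \eqref{eq:q}.

The density $\nu$ may also be replaced by the spectral density $|\bS^{n-1}|^{-1}\int_{\bS^{n-1}}p(\xi)^{-n/2}d\xi$ of \cite{Po:JMP}. For the metrics \eqref{eq:metric}, this density is a convergent power series in $(H,K)$ that is even in $K$ and equals $e^{-2H}$ when $K=0$. Lemma~\ref{lem:series} and \eqref{eq:l0} therefore remain valid. For the matrices \eqref{eq:test} below, it differs from $e^{-2H}$ by a constant multiple of $e_{13}$, so the computation of Section~\ref{sec:coeff} is unchanged.
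\end{Remark}

\section{Proof of Lemma~\ref{lem:coeff}}\label{sec:coeff}

The derivation of \eqref{eq:series} from \eqref{eq:res} used only the Leibniz rule and the submultiplicativity of the norms. The same series therefore represents the right-hand sides of \eqref{eq:res} and \eqref{eq:heat}, multiplied by $\nu^{-1/2}$ on both sides, when $H$ and $K$ are small matrix-valued trigonometric polynomials on the ordinary torus. This lets us compute the symbols $\ell_{ac}$, $\ell'_{ac}$ and $q_{abc}$ on matrices. We denote the point of $\T^n$ by $\varphi$ and the matrix units by $e_{ij}$. Frequencies $\omega$ are taken in $\Z^n$.

\subsection{Proof of (i)}
For Hermitian $H$ and $K$, the expression \eqref{eq:heat} is a multiple of the second heat coefficient of a selfadjoint elliptic system \cite{Gi95}. In particular, it is Hermitian. Starting from $H=\diag(t_a,t_c)$ and $K=0$, we perturb $H$ or $K$ by a small real multiple of $e^{i\omega\cdot\varphi}e_{12}+e^{-i\omega\cdot\varphi}e_{21}$. The first order terms give $\overline{\ell_{ac}(\omega)}=\ell_{ca}(\omega)$ and $\overline{\ell'_{ac}(\omega)}=\ell'_{ca}(\omega)$. These are polynomial identities, so they hold on all of $\R^n$.

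As $t\to0$, the coefficients of $\ell_{ac}$ tend to those of $\ell_0$. By \eqref{eq:l0} we have $|\ell_0(\omega)|\geq2|\omega|^2$. This proves (i).

\subsection{Proof of (ii) and (iii)}
Let $\omega=(\omega_1,\omega_1,\omega_3,0,\dots,0)$, and let $\rho>0$ be small. Consider the $3\times3$ matrices
\begin{equation}\label{eq:test}
H=\diag(t_a,t_b,t_c),\qquad K=\rho\big(e^{i\omega\cdot\varphi}e_{12}+e^{-i\omega\cdot\varphi}e_{23}\big).
\end{equation}
The $(1,2)$-entry of the series \eqref{eq:series} is then $\rho\,\ell'_{ab}(\omega)e^{i\omega\cdot\varphi}$, and its $(1,3)$-entry is $\rho^2q_{abc}(\omega,-\omega)$.

We compute these entries from \eqref{eq:heat}. Since $\nu$ is constant, $P_g=\sum_i\delta_ig^{ii}\delta_i$. Moreover, $e^{H\pm K}=e^H\pm K_1+K_2$, where $K_2$ is a constant multiple of $e_{13}$ and
\[
K_1=\rho\big(\lambda_{ab}e^{i\omega\cdot\varphi}e_{12}+\lambda_{bc}e^{-i\omega\cdot\varphi}e_{23}\big),\qquad \lambda_{ab}=\int_0^1e^{(1-s)t_a+st_b}ds>0 .
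\]
Put $(d_{a,1},\dots,d_{a,n})=(e^{t_a},e^{t_a},e^{2t_a},1,\dots,1)$ and $p_a(\xi)=\sum_id_{a,i}\xi_i^2$. We expand $e^{-P(\xi,\hbar)}(1)$ by Duhamel's formula around the diagonal part of $P(\xi,\hbar)$. The perturbation is strictly upper triangular, so the expansion stops at the second order.

The integral over $\xi$ of the $(1,2)$-entry is a multiple of
\[
\int_0^1\!\!\int_{\R^n}e^{-(1-s)p_a(\xi+\hbar\omega)-sp_b(\xi)}\big[(\xi_1+\hbar\omega_1)\xi_1-(\xi_2+\hbar\omega_1)\xi_2\big]\,d\xi\,ds .
\]
The integrand changes sign when $\xi_1$ and $\xi_2$ are exchanged. Hence the integral vanishes, which proves (ii).

In the $(1,3)$-entry, the term coming from $K_2$ does not depend on $\hbar$. The other term is $\rho^2\lambda_{ab}\lambda_{bc}$ times
\begin{equation}\label{eq:duhamel}
\int_{\Delta}\int_{\R^n}e^{-s_0p_a(\xi)-s_1p_b(\xi-\hbar\omega)-s_2p_c(\xi)}\,V^2\,d\xi\,ds,\qquad V=\xi_1(\xi_1-\hbar\omega_1)-\xi_2(\xi_2-\hbar\omega_1).
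\end{equation}
Here $\Delta$ is the simplex $\{s_j\geq0,\ s_0+s_1+s_2=1\}$, with the measure $ds=ds_0\,ds_1$. Set
\[
G_i=s_0d_{a,i}+s_1d_{b,i}+s_2d_{c,i},\qquad u_i=\frac{s_1d_{b,i}}{G_i},\qquad \zeta_i=\xi_i-\hbar u_i\omega_i .
\]
Note that $G_1=G_2$, $u_1=u_2$, and $G_i=1$ for $i>3$. In these variables the exponent in \eqref{eq:duhamel} is $-\sum_iG_i\big(\zeta_i^2+\hbar^2u_i(1-u_i)\omega_i^2\big)$, and
\[
V=\zeta_1^2-\zeta_2^2+\hbar(2u_1-1)\omega_1(\zeta_1-\zeta_2).
\]
The Gaussian integral over $\zeta$ is therefore equal to
\[
\frac{\pi^{n/2}}{G_1G_3^{1/2}}\Big(\frac1{G_1^2}+\hbar^2\frac{(2u_1-1)^2\omega_1^2}{G_1}\Big)\exp\Big(-\hbar^2\big[2G_1u_1(1-u_1)\omega_1^2+G_3u_3(1-u_3)\omega_3^2\big]\Big).
\]
We take the coefficient of $\hbar^2$ and multiply by $\nu^{-1/2}=e^H$ on both sides. This gives
\begin{equation}\label{eq:q}
q_{abc}(\omega,-\omega)=6\lambda_{ab}\lambda_{bc}\,e^{t_a+t_c}\int_\Delta\bigg[\omega_1^2\,\frac{1-6u_1(1-u_1)}{G_1^2G_3^{1/2}}-\omega_3^2\,\frac{u_3(1-u_3)G_3^{1/2}}{G_1^3}\bigg]ds .
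\end{equation}
In the interior of $\Delta$ we have $0<u_3<1$. Taking $\omega=\omega^-$ proves (iii).

\subsection{Proof of (iv)}
Let $c=a\neq b$, and put $\varrho=e^{t_b-t_a}\neq1$. The integrand of \eqref{eq:q} now depends only on $s=s_1$. Hence $q^+_{aba}$ is a positive multiple of
\[
I=\int_0^1(1-s)\,\frac{1-6uv}{G^2\,(1-s+s\varrho^2)^{1/2}}\,ds,\qquad G=1-s+s\varrho,\quad u=\frac{s\varrho}{G},\quad v=1-u .
\]
We use $u\in[0,1]$ as the variable of integration. We have
\[
du=\frac{\varrho\,ds}{G^2},\qquad 1-s=vG,\qquad 1-s+s\varrho^2=G(v+\varrho u),\qquad \frac1G=v+\frac u\varrho .
\]
Moreover, $(v+\varrho u)(v+u/\varrho)=1+\mu uv$, where $\mu=\varrho+\varrho^{-1}-2>0$. Using these identities, and then the symmetry $u\leftrightarrow v$, we get
\[
I=\frac1\varrho\int_0^1\frac{v\,(1-6uv)}{\sqrt{1+\mu uv}}\,du=\frac1{2\varrho}\int_0^1\frac{1-6uv}{\sqrt{1+\mu uv}}\,du .
\]
Since $\int_0^1(1-6uv)\,du=0$, this can be rewritten as
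\[
I=\frac1{2\varrho}\int_0^1(1-6uv)\bigg[\frac1{\sqrt{1+\mu uv}}-\frac1{\sqrt{1+\mu/6}}\bigg]du .
\]
The two factors of the integrand have the same sign, and they vanish only where $uv=\frac16$. Thus $I>0$, both for $(a,b)=(1,2)$ and for $(a,b)=(2,1)$. This proves (iv). \qed

\begin{thebibliography}{99}

\bibitem{Co80}
Connes A., $C^*$ alg\`ebres et g\'eom\'etrie diff\'erentielle, \emph{C. R. Acad. Sci. Paris S\'er. A-B} \textbf{290} (1980), A599--A604.

\bibitem{CM14}
Connes A., Moscovici H., Modular curvature for noncommutative two-tori, \emph{J. Amer. Math. Soc.} \textbf{27} (2014), 639--684.

\bibitem{CT11}
Connes A., Tretkoff P., The Gauss--Bonnet theorem for the noncommutative two torus, in \emph{Noncommutative Geometry, Arithmetic, and Related Topics}, Johns Hopkins University Press, Baltimore, 2011, 141--158.

\bibitem{Fa15}
Fathizadeh F., On the scalar curvature for the noncommutative four torus, \emph{J. Math. Phys.} \textbf{56} (2015), 062303.

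\bibitem{FK15}
Fathizadeh F., Khalkhali M., Scalar curvature for noncommutative four-tori, \emph{J. Noncommut. Geom.} \textbf{9} (2015), 473--503.

\bibitem{FK20}
Fathizadeh F., Khalkhali M., Curvature in noncommutative geometry, in \emph{Advances in Noncommutative Geometry}, Springer, Cham, 2020, 321--420.

\bibitem{FW11}
Fathizadeh F., Wong M.W., Noncommutative residues for pseudo-differential operators on the noncommutative two-torus, \emph{J. Pseudo-Differ. Oper. Appl.} \textbf{2} (2011), 289--302.

\bibitem{FM75}
Fischer A.E., Marsden J.E., Deformations of the scalar curvature, \emph{Duke Math. J.} \textbf{42} (1975), 519--547.

\bibitem{GK18}
Ghorbanpour A., Khalkhali M., Spectral geometry of functional metrics on noncommutative tori, arXiv:1811.04004.

\bibitem{Gi95}
Gilkey P.B., \emph{Invariance theory, the heat equation, and the Atiyah--Singer index theorem}, 2nd ed., CRC Press, Boca Raton, 1995.

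\bibitem{Gr14}
Gromov M., Dirac and Plateau billiards in domains with corners, \emph{Cent. Eur. J. Math.} \textbf{12} (2014), 1109--1156.

\bibitem{GL80}
Gromov M., Lawson H.B., Spin and scalar curvature in the presence of a fundamental group.~I, \emph{Ann. of Math.} \textbf{111} (1980), 209--230.

\bibitem{HLP}
Ha H., Lee G., Ponge R., Pseudodifferential calculus on noncommutative tori, I and II, \emph{Internat. J. Math.} \textbf{30} (2019), 1950033 and 1950034.

\bibitem{HP20}
Ha H., Ponge R., Laplace--Beltrami operators on noncommutative tori, \emph{J. Geom. Phys.} \textbf{150} (2020), 103594, arXiv:1905.09048.

\bibitem{IM18}
Iochum B., Masson T., Heat asymptotics for nonminimal Laplace type operators and application to noncommutative tori, \emph{J. Geom. Phys.} \textbf{129} (2018), 1--24.

\bibitem{KW75}
Kazdan J.L., Warner F.W., Existence and conformal deformation of metrics with prescribed Gaussian and scalar curvatures, \emph{Ann. of Math.} \textbf{101} (1975), 317--331.

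\bibitem{LP20}
Lee G., Ponge R., Functional calculus for elliptic operators on noncommutative tori,~I, \emph{J. Pseudo-Differ. Oper. Appl.} \textbf{11} (2020), 935--1004, arXiv:1911.05500.

\bibitem{LNP16}
L\'evy C., Neira Jim\'enez C., Paycha S., The canonical trace and the noncommutative residue on the noncommutative torus, \emph{Trans. Amer. Math. Soc.} \textbf{368} (2016), 1051--1095.

\bibitem{Lo95}
Lohkamp J., Curvature $h$-principles, \emph{Ann. of Math.} \textbf{142} (1995), 457--498.

\bibitem{Na54}
Nash J., $C^1$ isometric imbeddings, \emph{Ann. of Math.} \textbf{60} (1954), 383--396.

\bibitem{Po:SIGMA}
Ponge R., Noncommutative residue and canonical trace on noncommutative tori. Uniqueness results, \emph{SIGMA} \textbf{16} (2020), 061, arXiv:1911.12164.

\bibitem{Po:JMP}
Ponge R., Connes's trace theorem for curved noncommutative tori: application to scalar curvature, \emph{J. Math. Phys.} \textbf{61} (2020), 042301, arXiv:1912.07113.

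\bibitem{Ri81}
Rieffel M.A., $C^*$-algebras associated with irrational rotations, \emph{Pacific J. Math.} \textbf{93} (1981), 415--429.

\bibitem{Ro13}
Rosenberg J., Levi-Civita's theorem for noncommutative tori, \emph{SIGMA} \textbf{9} (2013), 071.

\bibitem{SY79}
Schoen R., Yau S.-T., On the structure of manifolds with positive scalar curvature, \emph{Manuscripta Math.} \textbf{28} (1979), 159--183.

\end{thebibliography}

\end{document}
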